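\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\An}{{\rm A}_n}
\newcommand{\Sn}{{\rm S}_n}

\begin{document}
\title{Fenchel's conjecture for all NEC groups,\\ and smooth alternating quotients in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bujalance, Cirre, Conder and Costa asked whether every proper non-Euclidean crystallographic (NEC) group has a torsion-free normal subgroup of finite index that contains orientation-reversing elements. We show that the answer is yes for every signature. The quotient can be taken to be $\PSL(2,p)$ for a set of primes $p$ of positive density, or the alternating group $\An$ for every sufficiently large $n$. The second statement implies their conjecture on non-orientable regular maps with alternating automorphism group. We prove it also for every co-compact discrete group of isometries of hyperbolic $3$-space. Thus every closed hyperbolic $3$-manifold group maps onto all but finitely many alternating groups, and the non-orientable form of Fenchel's conjecture holds in dimension three as well.
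\end{abstract}

\section{Introduction}

A \emph{non-Euclidean crystallographic group}, or NEC group, is a discrete co-compact group of isometries of the hyperbolic plane $\HH$. It is \emph{Fuchsian} if all of its elements preserve orientation, and \emph{proper} otherwise. Fenchel's conjecture, settled by Bundgaard, Nielsen and Fox \cite{BN,Fox} (with a correction in \cite{Chau}), says that a Fuchsian group has a torsion-free normal subgroup of finite index. It follows easily that a proper NEC group $\Gamma$ has such a subgroup too, uniformising an orientable surface.

Bujalance, Cirre, Conder and Costa \cite{BCCC} asked whether the surface can instead be made non-orientable. They proved that it can unless $\HH/\Gamma$ is a bordered surface of genus zero, and they also dealt with several families of signatures of genus zero. One of the cases they left open, that of the extended triangle groups, has since been settled by Jones, Ma\v{c}aj and \v{S}ir\'a\v{n} \cite{JMS}, using quotients $\PSL(2,p)$. Here we answer the question completely.

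\begin{theorem}\label{fenchel}
Every proper NEC group has a torsion-free normal subgroup of finite index that contains orientation-reversing elements.
\end{theorem}

Call a homomorphism \emph{smooth} if its kernel is torsion-free. To prove Theorem~\ref{fenchel} it is enough to find a smooth epimorphism onto a non-abelian finite simple group. We do this in two ways, neither of which distinguishes cases according to the signature.

\begin{theorem}\label{linear}
Let $\Gamma$ be an NEC group, and let $F$ be a finite subset of $\Gamma\setminus\{1\}$. Then for all $p$ in a set of primes of positive density, there is a smooth epimorphism $\Gamma\to\PSL(2,p)$ whose kernel is disjoint from $F$.
\end{theorem}

The proof is short. It uses the method of Long and Reid \cite{LR}, namely reduction modulo split primes followed by Dickson's classification, together with the observation that even the orientation-reversing isometries of the plane lie in $\PSL(2,\C)$. That observation fails in dimension three. Our main theorem needs a different method, and holds in both dimensions. We write ${\rm par}:\Sn\to\Z/2$ for the parity homomorphism.

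\begin{theorem}\label{main}
Let $\Gamma$ be a discrete co-compact group of isometries of hyperbolic space of dimension $2$ or $3$. Let $F$ be a finite subset of $\Gamma\setminus\{1\}$, and let $\varepsilon:\Gamma\to\Z/2$ be any homomorphism. Then for every sufficiently large $n$ there is a smooth homomorphism $\theta:\Gamma\to\Sn$ such that
\[
\theta(\Gamma)\supseteq\An,\qquad {\rm par}\circ\theta=\varepsilon,\qquad F\cap\ker\theta=\emptyset .
\]
In particular, $\Gamma$ has a smooth epimorphism onto $\An$ for all but finitely many $n$.
\end{theorem}

In terms of orbifolds, the case $\varepsilon=0$ gives the following. (An orbifold with mirrors counts as non-orientable.)

\begin{corollary}\label{orbifold}
For all sufficiently large $n$, a given compact non-orientable hyperbolic orbifold of dimension $2$ or $3$ is the quotient of a closed non-orientable hyperbolic manifold by a group of isometries isomorphic to $\An$.
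\end{corollary}

Alternating quotients have a long history. Higman conjectured that every Fuchsian group maps onto almost all $\An$. This was proved by Everitt \cite{Ev}, following work of Conder \cite{Co} and others. Liebeck and Shalev \cite{LS} gave a character-theoretic proof, which applies to NEC groups without reflections and controls the cycle types of the elliptic generators. According to \cite[Section 1]{NPR}, Everitt's theorem was extended to NEC groups in the thesis of Kousar. We have not seen that thesis, and we claim no novelty for the bare existence of alternating quotients in dimension two. Higman's conjecture allows torsion in the kernel, however, whereas for Fenchel's conjecture smoothness is essential. The existence of smooth alternating quotients of all hyperbolic groups $[k,m]$ of regular maps is conjectured at the end of \cite{BCCC}.

In dimension three, almost all $\An$ were known to be quotients of some particular groups; see \cite{CMT} for the lattice of least co-volume, and \cite{NPR} for a reflection group. Wilton \cite{Wi} and Buran \cite{Bu} separated subgroups in alternating quotients of free groups, orientable surface groups and right-angled Coxeter groups. Caprace \cite[Problem 5.19]{Cap} asked whether every non-elementary virtually special hyperbolic group without non-trivial finite normal subgroups is fully residually alternating. Theorem~\ref{main} gives a positive answer for co-compact lattices in dimensions two and three.

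Our proof of Theorem~\ref{main} joins permutation representations along `handles'. This idea comes from the coset diagrams of Higman, Stothers and Conder (see \cite{Co,Ev,NPR}); our handles are hypersurfaces in covering orbifolds. The combination of subgroup separability with a theorem of Jordan is taken from \cite{Wi,Bu}.

Section~\ref{prelim} collects the known results that we need. Theorems~\ref{fenchel} and~\ref{linear} are proved in Section~\ref{sec.linear}, and Theorem~\ref{main} in Section~\ref{sec.alt}. Section~\ref{special} gives some consequences.

\section{Preliminaries}\label{prelim}

Throughout, $\HH$ is hyperbolic space of dimension $2$ or $3$, and $\Gamma$ is a discrete co-compact group of isometries of $\HH$, with orientation-preserving subgroup $\Gamma^+$. Such a group is finitely presented and contains non-abelian free subgroups. It has only finitely many conjugacy classes of non-trivial elements of finite order. \emph{We always enlarge the set $F$ so that it meets each of these classes.} A homomorphism whose kernel is disjoint from $F$ is then automatically smooth.

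We refer to \cite{BEGG} for NEC groups. If an NEC group $\Delta$ has signature
\[
(g;\pm;[m_1,\dots,m_r];\{(n_{11},\dots,n_{1s_1}),\dots,(n_{k1},\dots,n_{ks_k})\}),
\]
then $\HH/\Delta$ has genus $g$, with $r$ cone points, $k$ boundary components and $\sum s_i$ corner points. Its area is $2\pi\mu(\Delta)$, where
\begin{equation}\label{area}
\mu(\Delta)=\alpha g+k-2+\sum_i\Big(1-\frac1{m_i}\Big)+\frac12\sum_{i,j}\Big(1-\frac1{n_{ij}}\Big),
\end{equation}
and $\alpha=2$ or $1$ according as the sign is $+$ or $-$. If $\Delta$ has finite index in $\Gamma$, then $\mu(\Delta)=|\Gamma:\Delta|\,\mu(\Gamma)$.

Groups act on the left, and $\Gamma_x$ is the stabiliser of a point $x$. We write $\Gamma^*$ for the finite additive group $\Hom(\Gamma,\Z/2)$. For a finite $\Gamma$-set $X$, we let $s_X\in\Gamma^*$ record the parity of the permutations induced on $X$.

\begin{lemma}\label{perfect}
Suppose $\Gamma\ne\Gamma^+$, and let $\theta:\Gamma\to G$ be an epimorphism. If $G$ has no subgroup of index $2$, then $\ker\theta$ contains orientation-reversing elements.
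\end{lemma}

\begin{proof}
Otherwise $\ker\theta\le\Gamma^+$, and then $\theta(\Gamma^+)$ has index $2$ in $G$.
\end{proof}

So Theorem~\ref{fenchel} follows from either Theorem~\ref{linear} or Theorem~\ref{main}, and Corollary~\ref{orbifold} follows from Theorem~\ref{main}.

We will use the following known facts.

\begin{itemize}
\item[(A)] (Dickson \cite[II.8.27]{Hu}.) For a prime $p\ge5$, every proper subgroup of $\PSL(2,p)$ is metabelian or isomorphic to ${\rm S}_4$ or ${\rm A}_5$.
\item[(B)] (Jordan; see \cite[Sections 3.3, 5.3 and 5.4]{DM}.) For each $s$, a primitive permutation group of sufficiently large degree $n$ contains $\An$ if it has a non-identity element moving at most $s$ points.
\item[(C)] (Scott \cite{Sc} in dimension $2$, Agol \cite{Ag} in dimension $3$.) If $P\le\Gamma$ is finitely generated and $T\subset\Gamma\setminus P$ is finite, then some subgroup of finite index in $\Gamma$ contains $P$ and is disjoint from $T$. (This property passes from a subgroup of finite index to the whole group.)
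\item[(D)] An infinite normal subgroup $N$ of $\Gamma$ has limit set $\partial\HH$. Consequently, the pairs of attracting and repelling fixed points of its loxodromic elements are dense in $\partial\HH\times\partial\HH$.
\end{itemize}

Three further facts are needed only in Subsection~\ref{dim3}. Let $M$ be a closed orientable hyperbolic $3$-manifold; see \cite{AFW} for an account of all three.

\begin{itemize}
\item[(E)] (Tameness \cite{Ag0,CG} and the covering theorem \cite{Can}.) A finitely generated subgroup $W$ of infinite index in $\pi_1M$ either has limit set different from $\partial\HH$, or has a subgroup $W_0$ of finite index which is normal, with quotient $\Z$, in a subgroup of finite index in $\pi_1M$.
\item[(F)] (Stallings \cite{St} and Thurston \cite{Th}.) There is a norm on $\Hom(\pi_1M,\R)$ whose unit ball is a rational polytope, such that every non-zero integral class with finitely generated kernel lies in the cone over the interior of a top-dimensional face.
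\item[(G)] (Agol \cite{Ag}.) Some subgroup of finite index in $\pi_1M$ maps onto a non-abelian free group.
\end{itemize}

\section{Linear fractional quotients of NEC groups}\label{sec.linear}

\begin{proof}[Proof of Theorem \ref{linear}]
The full isometry group of the hyperbolic plane is isomorphic to $\PGL(2,\R)$, which is a subgroup of $\PGL(2,\C)=\PSL(2,\C)$. Let $\tilde\Gamma$ be the pre-image of $\Gamma$ in ${\rm SL}(2,\C)$. Take free generators $a,b,c,d$ of a free subgroup of rank $4$ in $\Gamma$, and add the non-trivial element
\[
z=[[a,b],[c,d]]^{60}
\]
to $F$.

For each $\gamma\in F$, choose a lift $(a_{ij})\in\tilde\Gamma$. This matrix is not scalar, so one of $a_{12}$, $a_{21}$ and $a_{11}-a_{22}$ is non-zero; call it $u_\gamma$. Let $R$ be the subring of $\C$ generated by the entries of the matrices in $\tilde\Gamma$ and the numbers $u_\gamma^{-1}$. It is a finitely generated ring. By the Nullstellensatz, the quotient of $R\otimes\Q$ by a maximal ideal is a number field $\Bbbk$, and the image of $R$ lies in $\mathcal{O}_\Bbbk[1/e]$ for some positive integer $e$.

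Let $p\ge5$ be a prime that does not divide $e$ and splits completely in $\Bbbk$. Such primes have positive density, by Chebotarev's theorem. For each of them there is a ring homomorphism $R\to\mathbb{F}_p$, and hence a homomorphism $\theta:\Gamma\to\PSL(2,p)$. Each $u_\gamma$ is a unit of $R$, so it has non-zero image in $\mathbb{F}_p$. Thus $\theta(\gamma)\neq1$ for all $\gamma\in F$.

In particular, $\theta$ is smooth and $\theta(z)\ne1$. The word defining $z$ is a law in every metabelian group, and also in ${\rm S}_4$ and ${\rm A}_5$, whose exponents divide $60$. By (A), $\theta$ is surjective.
\end{proof}

In view of Lemma~\ref{perfect}, this completes the proof of Theorem~\ref{fenchel}.

\section{Alternating and symmetric quotients}\label{sec.alt}

The first three subsections reduce Theorem~\ref{main} to the existence of suitable handles, and apply in both dimensions. The last two supply the handles.

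\subsection{Handles}

Let $X$ be a finite transitive $\Gamma$-set. A \emph{handle} on $X$ is a triple $(x,L,W)$ of the following kind. Here $x\in X$ and $W\le\Gamma_x$, and $L$ is a connected, properly embedded smooth hypersurface without boundary in $\HH$, whose two sides are labelled negative and positive. We require that:
\begin{itemize}
\item[(H1)] $W$ preserves $L$ and each of its sides, $L/W$ is compact, and $\delta L\cap L=\emptyset$ for all $\delta\in\Gamma_x\setminus W$;
\item[(H2)] the limit set of $W$ is not the whole of $\partial\HH$;
\item[(H3)] the image of $L$ in $\HH/\Gamma_x$ does not separate $\HH/\Gamma_x$.
\end{itemize}
By (H1), the group $W$ is finitely generated, and the family of hypersurfaces $\gamma L$, indexed by $\gamma W\in\Gamma/W$, is locally finite.

Let $\Gamma$ act diagonally on $X\times\HH$. The \emph{walls} of the handle are the sets $\{\gamma x\}\times\gamma L$ for $\gamma W\in\Gamma/W$. They are pairwise disjoint, and each has a negative and a positive side.

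Fix a base point $o\in\HH$ lying on no translate of the finitely many hypersurfaces under discussion. For $\gamma\in\Gamma$, let $\sigma_\gamma$ be a path from $o$ to $\gamma^{-1}o$ transverse to all these translates. For $y\in X$, let $\kappa(\gamma,y)$ be the signed number of times that $\{y\}\times\sigma_\gamma$ crosses a wall. This does not depend on the path, since each $\gamma L$ separates $\HH$. Taking $\sigma_{\gamma\delta}$ to be $\sigma_\delta$ followed by $\delta^{-1}\sigma_\gamma$, we obtain
\begin{equation}\label{cocycle}
\kappa(\gamma\delta,y)=\kappa(\gamma,\delta y)+\kappa(\delta,y).
\end{equation}
Hence $\chi_y=\kappa(\,\cdot\,,y)$ is a homomorphism from $\Gamma_y$ to $\Z$, and $\chi_{\delta y}(\gamma)=\chi_y(\delta^{-1}\gamma\delta)$ for $\gamma\in\Gamma_{\delta y}$. These homomorphisms do not depend on $o$. They are surjective, because by (H3) some loop in $\HH/\Gamma_x$ crosses the image of $L$ exactly once.

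We call the handle \emph{asymmetric} if the restrictions of the $\chi_y$ (for $y\in X$) to the kernel of the action on $X$ are pairwise linearly independent.

By \eqref{cocycle}, the formula
\[
\tau(\gamma)=\sum_{y\in X}\kappa(\gamma,y)\pmod 2
\]
defines an element $\tau\in\Gamma^*$. A cycle of $\gamma$ of length $j$ through $y$ contributes $\chi_y(\gamma^j)$ to this sum. So $\tau$ is the image of $\chi_x$ under a homomorphism
\begin{equation}\label{transfer}
\Hom(\Gamma_x,\Z)\longrightarrow\Gamma^*,
\end{equation}
namely the transfer followed by reduction modulo $2$. We call the handle \emph{even} if $\tau=0$. Its \emph{weight} is
\[
w=(|X|,\,s_X+\tau)\ \in\ \Z\times\Gamma^*.
\]

\subsection{Joining actions along handles}

Let $(x_i,L_i,W_i)$ be a handle on $X_i$, with associated function $\kappa_i$ and weight $w_i$, for $0\le i\le q$. Let $N$ be an infinite normal subgroup of $\Gamma$. We first construct a single action to which all of the handles can be attached.

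\begin{lemma}\label{connector}
There exist a finite transitive $\Gamma$-set $C$, points $c,c_0,\dots,c_q\in C$, a finite set $U\subset\Gamma_c$, and a closed ball $B$ centred at $o$ and containing $\gamma^{-1}o$ for all $\gamma\in U\cup F$, such that:
\begin{itemize}
\item[{\rm(a)}] $\langle U\rangle N=\Gamma$, and no element of $F$ fixes $c$;
\item[{\rm(b)}] $W_i$ fixes $c_i$ for each $i$, and the sets $\{\gamma c_i\}\times\gamma L_i$, for $0\le i\le q$ and $\gamma W_i\in\Gamma/W_i$, are pairwise disjoint and do not meet $\{c\}\times B$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: the set $U$.} Let $a_1,\dots,a_r$ generate $\Gamma$. By (D), there are loxodromic elements $v_j\in N$, with attracting and repelling fixed points $v_j^+$ and $v_j^-$, such that the $2r$ points $a_jv_j^+$ and $v_j^-$ are distinct. Choose open half-spaces $E_j^+$ and $E_j^-$ about these points, with pairwise disjoint closures in $\HH\cup\partial\HH$. Take them so small that their union $E$ contains neither $o$ nor any $\gamma o$ with $\gamma\in F$.

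For large $e$, the element $u_j=a_jv_j^{\,e}$ maps $\HH\setminus E_j^-$ into $E_j^+$. Put $U=\{u_1,\dots,u_r\}$ and $P_*=\langle U\rangle$, so that $P_*N=\Gamma$. By the usual ping-pong argument, every non-trivial element of $P_*$ maps $\HH\setminus E$ into $E$. In particular, $P_*\cap F=\emptyset$.

Now choose $B$ as in the statement, and put $Z_*=P_*B$. This set lies within bounded distance of $E\cup\{o\}$, so some half-space $\Phi$ is disjoint from both $E$ and $Z_*$. Put $D_*=\HH\setminus\Phi$.

\emph{Step 2: moving the hypersurfaces apart.} Choose pairwise disjoint half-spaces $D_0,\dots,D_q$ in $\Phi$. By (H2), the domain of discontinuity of $W_i$ in $\partial\HH$ is non-empty, so it contains a point with trivial stabiliser in $W_i$. Also $L_i$ accumulates only on the limit set of $W_i$. Hence a small half-space $D_i'$ about that point is disjoint from $L_i$ and from $wD_i'$ for all $w\in W_i\setminus\{1\}$. By (D), there is $g_i\in\Gamma$ with $g_i(\HH\setminus D_i')\subset D_i$. Put $P_i=g_iW_ig_i^{-1}$ and $Z_i=g_iL_i$.

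For $i\in I=\{*,0,\dots,q\}$, the sets $D_i$ are pairwise disjoint, $Z_i$ is a $P_i$-invariant subset of $D_i$, and every non-trivial element of $P_i$ maps $\HH\setminus D_i$ into $D_i$. Let $P$ be the group generated by all of the $P_i$. We claim that for $w\in P$ and $i,j\in I$,
\begin{equation}\label{precise}
wZ_i\cap Z_j\ne\emptyset\quad\Longrightarrow\quad i=j\ \text{ and }\ w\in P_i.
\end{equation}
To see this, write $w$ as a product of non-trivial elements of the groups $P_k$, with adjacent factors having different indices $k$. Delete the last factor if its index is $i$, and then the first factor if its index is $j$. This does not affect the hypothesis of \eqref{precise}. If any factors remain, their product maps $D_i$ into some $D_k$ with $k\ne j$, which is impossible. So none remain, and \eqref{precise} follows.

\emph{Step 3: passing to finite index.} Write $Z_i=P_iA_i$ with $A_i$ compact. Only finitely many $\gamma\in\Gamma\setminus P$ satisfy $\gamma A_i\cap A_j\ne\emptyset$ for some $i,j\in I$. By (C), some subgroup $\Delta\ge P$ of finite index in $\Gamma$ contains none of them. If $w\in\Delta$ and $wZ_i$ meets $Z_j$, then some element of $P_jwP_i\subset\Delta$ maps $A_i$ to a set meeting $A_j$, and so $w\in P$. Thus \eqref{precise} holds for all $w\in\Delta$.

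Put $C=\Gamma/\Delta$, $c=\Delta$ and $c_i=g_i^{-1}\Delta$. Then $W_i$ fixes $c_i$. The sets in (b) that lie in $\{c\}\times\HH$ are the sets $\{c\}\times wZ_i$ for $wP_i\in\Delta/P_i$, so (b) follows from \eqref{precise} and transitivity. Finally, if $\gamma\in F\cap\Delta$, then $o\in\gamma B\cap B$, and \eqref{precise} gives $\gamma\in P_*$, contrary to Step 1.
\end{proof}

Fix the objects provided by Lemma~\ref{connector}. For positive integers $l_0,\dots,l_q$, let
\[
\Omega=C\ \sqcup\ \bigsqcup_{i=0}^q\big(X_i\times\{1,\dots,l_i\}\big).
\]

\begin{lemma}\label{join}
There is a transitive action $\theta:\Gamma\to{\rm Sym}(\Omega)$ with the following properties.
\begin{itemize}
\item[{\rm(a)}] $\theta(\gamma)$ fixes $c$ if $\gamma\in U$, and moves $c$ if $\gamma\in F$.
\item[{\rm(b)}] For each $\gamma\in\Gamma$ there is a number $R(\gamma)$, independent of $l_0,\dots,l_q$, such that for all $i$ and all $y\in X_i$ we have $|\kappa_i(\gamma,y)|\le R(\gamma)$ and
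\[
\theta(\gamma)(y,j)=(\gamma y,\ j+\kappa_i(\gamma,y))\qquad\text{whenever }\ R(\gamma)<j\le l_i-R(\gamma).
\]
\item[{\rm(c)}] $(|\Omega|,\ {\rm par}\circ\theta)=(|C|,s_C)+l_0w_0+\dots+l_qw_q$.
\end{itemize}
\end{lemma}

\begin{proof}
We start with the obvious action $\omega\mapsto\gamma\omega$ on $\Omega$, in which $\gamma(y,j)=(\gamma y,j)$, and the diagonal action on $\Omega\times\HH$. For each $i$ and each coset $\gamma W_i$, consider $l_i+1$ walls lying over $\gamma L_i$. Wall number $0$ is $\{\gamma c_i\}\times\gamma L_i$, and wall number $j$ is $\{(\gamma x_i,j)\}\times\gamma L_i$ for $1\le j\le l_i$. As $i$ and $\gamma W_i$ vary, these walls form a locally finite family of pairwise disjoint hypersurfaces.

Cut $\Omega\times\HH$ along all of them. Then, for each $i$ and $\gamma W_i$, glue the negative bank of wall number $j$ to the positive bank of wall number $j+1$ (modulo $l_i+1$), identifying points that lie over the same point of $\HH$. Since $W_i$ preserves the sides of $L_i$, the group $\Gamma$ acts on the resulting space $\mathcal{E}$. The projection $\mathcal{E}\to\HH$ is an equivariant covering map of degree $|\Omega|$. As $\HH$ is simply connected, each component of $\mathcal{E}$ contains exactly one of the points $(\omega,o)$. We define $\theta$ to be the action of $\Gamma$ on the components.

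The space $\mathcal{E}/\Gamma$ is obtained from the connected space $\HH/\Gamma_c$ by making $q+1$ disjoint cuts, and inserting between the two banks of the $i$th cut a chain of $l_i$ copies of $\HH/\Gamma_{x_i}$, each cut open along the image of $L_i$. These copies are connected, by (H3). Hence $\mathcal{E}/\Gamma$ is connected, and so $\theta$ is transitive.

To compute $\theta(\gamma)\omega$, lift $\sigma_\gamma$ to $\mathcal{E}$, starting at $(\omega,o)$. If the lift ends at $(\omega',\gamma^{-1}o)$, then applying $\gamma$ shows that $\theta(\gamma)\omega=\gamma\omega'$. The $\Omega$-coordinate of the lift changes only when it crosses a wall, and then it moves to that of the next or the previous wall in the cyclic order, according to the sign of the crossing.

For $\gamma\in U\cup F$, we may take $\sigma_\gamma$ inside $B$. The lift starting at $(c,o)$ then crosses no wall, so $\theta(\gamma)c=\gamma c$. This gives (a).

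For (b), let $R(\gamma)$ be the total number of crossings of $\sigma_\gamma$ with the members of the families $(\delta L_i)_{\delta W_i\in\Gamma/W_i}$, for $0\le i\le q$. A lift starting at $((y,j),o)$ with $j$ in the stated range never reaches $C\times\HH$. It keeps the same $y$, and $j$ changes by $\kappa_i(\gamma,y)$ in total.

Finally, the permutation $\omega\mapsto\omega'$ is a product of cycles, with one cycle of length $l_i+1$ for each crossing of $\sigma_\gamma$ with a member of the $i$th family. The number of such crossings is congruent modulo $2$ to $\tau_i(\gamma)$, where $\tau_i\in\Gamma^*$ belongs to the $i$th handle. So ${\rm par}\circ\theta=s_C+\sum_i l_i(s_{X_i}+\tau_i)$, which gives (c).
\end{proof}

\subsection{Recognising the alternating group}

Suppose now that the handle on $X_0$ is asymmetric. Let $K$ be the kernel of the action on $X_0$, and take $N=[K,K]$, which is infinite and normal in $\Gamma$. Before applying Lemma~\ref{connector}, add to $F$ a non-trivial element $z$ of $N$.

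\begin{proposition}\label{alt}
For fixed $l_1,\dots,l_q$ and all sufficiently large $l_0$, the group $\theta(\Gamma)$ contains the alternating group on $\Omega$.
\end{proposition}

\begin{proof}
Let $\chi_y$, for $y\in X_0$, be the homomorphisms belonging to the handle on $X_0$. We make the following choices.
\begin{itemize}
\item For each pair of distinct points $y,y'\in X_0$, choose $a_{y,y'}\in K$ with $\chi_y(a_{y,y'})=0$ and $\chi_{y'}(a_{y,y'})\neq0$. This is possible by asymmetry.
\item For each $y\in X_0$, choose $t_y\in\Gamma_y$ with $\chi_y(t_y)=1$, and a finite set $S_y\subset\ker\chi_y$ which together with $t_y$ generates $\Gamma_y$.
\end{itemize}
Let $R$ be the largest value of $R(\gamma)$ over these finitely many elements $\gamma$. Call a point $(y,j)$ with $y\in X_0$ \emph{inner} if $R<j\le l_0-R$, and \emph{deep} if $2R<j\le l_0-2R$. The number of points of $\Omega$ that are not deep is bounded independently of $l_0$, so we may assume that more than half of the points are deep.

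We show that $\theta$ is primitive. Consider a system of blocks of size at least $2$. There are at most $|\Omega|/2$ blocks, so some block $\beta$ contains two distinct deep points $(y,j)$ and $(y',j')$. If $y\ne y'$, then by Lemma~\ref{join}(b) the element $a_{y,y'}$ fixes the first of these, and moves the second to a different inner point with the same first coordinate $y'$. So in every case, after renaming, $\beta$ contains inner points $(y,j)$ and $(y,j+d)$ with $d>0$.

Put $t=t_y$. Then $\theta(t^e)(y,j)=(y,j+e)$ for $0\le e\le d$, and every element of $S_y$ fixes all of these points. So the stabiliser of $\beta$ contains $t^d$, and contains $t^{-e}S_yt^e$ for $0\le e<d$. It therefore contains $t^{-e}S_yt^e$ for all $e\in\Z$. These sets generate a normal subgroup of $\Gamma_y$ with cyclic quotient, so the stabiliser of $\beta$ contains $[\Gamma_y,\Gamma_y]$, and hence $N$.

Since $N$ is normal in $\Gamma$, it stabilises every block. The block containing $c$ is also stabilised by $U$, and hence by $\langle U\rangle N=\Gamma$. So there is just one block, and $\theta$ is primitive.

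Finally, $z\in[K,K]$ fixes every $y\in X_0$ and satisfies $\chi_y(z)=0$. By Lemma~\ref{join}(b), the number of points moved by $\theta(z)$ is bounded independently of $l_0$. By Lemma~\ref{join}(a), $\theta(z)\ne1$. The result now follows from (B).
\end{proof}

Call a finite transitive $\Gamma$-set $X$ \emph{ample} if every finite transitive $\Gamma$-set that maps equivariantly onto $X$, including $X$ itself, has an even handle.

\begin{proposition}\label{criterion}
Theorem~\ref{main} holds for $\Gamma$ provided that
\begin{itemize}
\item[{\rm(i)}] some finite transitive $\Gamma$-set has an asymmetric handle, and
\item[{\rm(ii)}] there are ample $\Gamma$-sets whose cardinalities have greatest common divisor $1$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $A$ be the subgroup of $\Z\times\Gamma^*$ generated by the weights of all handles. By (ii), there is an ample set $X$ of odd cardinality $a$, and so $(a,s_X)\in A$. For non-zero $\eta\in\Gamma^*$, the $\Gamma$-set $Y=X\times(\Gamma/\ker\eta)$ is transitive because $a$ is odd, and $s_Y=2s_X+a\eta=\eta$. As $Y$ has an even handle, $A$ contains $(2a,\eta)-2(a,s_X)=(0,\eta)$. By (ii) again, $A$ projects onto $\Z$. Thus $A=\Z\times\Gamma^*$.

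Choose handles whose weights $w_1,\dots,w_q$ generate $\Z\times\Gamma^*$, and an asymmetric handle with weight $w_0$. Construct $C$ as above. The group $(\Z\times\Gamma^*)/\langle w_0\rangle$ is finite, of order $m$ say. Hence for every $n$ there are $l_1,\dots,l_q\in\{1,\dots,m\}$ and $l_0\in\Z$ such that
\[
(n,\varepsilon)=(|C|,s_C)+l_0w_0+l_1w_1+\dots+l_qw_q .
\]
There are only finitely many possibilities for $(l_1,\dots,l_q)$, and $l_0\to\infty$ as $n\to\infty$. So for all large $n$, Lemma~\ref{join} and Proposition~\ref{alt} provide the required homomorphism $\theta$.
\end{proof}

\subsection{The case $\dim\HH=2$}

Let $\Delta$ have finite index in the NEC group $\Gamma$. Every smooth, two-sided, non-separating simple closed curve in the non-singular part of $\HH/\Delta$ gives a handle on $\Gamma/\Delta$. We take $x=\Delta$, take $L$ to be a component of the pre-image of the curve in $\HH$, and take $W$ to be the stabiliser of $L$ in $\Delta$. Since $W$ is cyclic, (H2) holds. Up to sign, $\chi_x$ is the intersection number with the curve.

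We will use the standard fact that on a compact orientable surface with at most one boundary component, every primitive class in the first integral homology group is represented by a non-separating simple closed curve (see \cite[Chapter 6]{FM}).

\begin{lemma}\label{asym2}
There is a torsion-free normal subgroup $K\le\Gamma^+$ of finite index in $\Gamma$ such that no non-trivial element of $\Gamma/K$ acts as $\pm1$ on $\Hom(K,\Q)$. For such $K$, the set $\Gamma/K$ has an asymmetric handle.
\end{lemma}

\begin{proof}
Take a smooth epimorphism $\phi:\Gamma\to\PSL(2,p)$ with $p\ge5$, and put $K=\Gamma^+\cap\ker\phi$. Then $\Gamma^+/K\cong\PSL(2,p)$. This group acts faithfully by conformal automorphisms on the compact Riemann surface $\HH/K$, which has genus at least $2$. By a classical theorem of Hurwitz, it acts faithfully on $H^1(\HH/K;\Q)=\Hom(K,\Q)$. It has trivial centre, so none of its elements acts as $-1$. An orientation-reversing element negates the intersection form, so it cannot act as $\pm1$ either.

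The only possible rational eigenvalues of elements of $\Gamma/K$ are $\pm1$. So the rational eigenvectors of the non-trivial elements lie in finitely many proper subspaces. Choose a primitive integral class $\chi$ outside these subspaces. Its images under $\Gamma/K$ are pairwise linearly independent. By Poincar\'e duality, $\chi$ is the intersection number with a non-separating simple closed curve, and this curve gives an asymmetric handle.
\end{proof}

\begin{lemma}\label{ample2}
For every sufficiently large prime $p$, there is an ample $\Gamma$-set whose cardinality is a power of $p$.
\end{lemma}

\begin{proof}
Take $K$ as in Lemma~\ref{asym2}, and put $K_p=[K,K]K^p$ and $V=K/K_p$. For large $p$, the order of $\Gamma/K$ is coprime to $p$, and $\Gamma/K$ acts faithfully on the $\mathbb{F}_p$-space $V$. By the Schur--Zassenhaus theorem, $V$ has a complement in $\Gamma/K_p$. Let $X$ be the set of cosets of this complement, on which $V$ acts regularly.

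Let $\gamma\in\Gamma$ be a non-trivial element of finite order, so that $\gamma\notin K$. If $\gamma$ fixes $x\in X$, and $v\in V$, then $\gamma$ fixes $vx$ if and only if it centralises $v$. So $\gamma$ fixes at most $|X|/p$ points of $X$. Hence it fixes at most $|Y|/p$ points of any finite transitive $\Gamma$-set $Y$ that maps onto $X$.

Let $\Delta=\Gamma_y$ for some $y\in Y$. Let $\gamma_1,\dots,\gamma_\nu$ represent the conjugacy classes of non-trivial elements of finite order in $\Gamma$. Every non-trivial element of finite order in $\Delta$ has the form $\delta^{-1}\gamma_i\delta$, where $\gamma_i$ fixes $\delta y$, and its conjugacy class in $\Delta$ is determined by $i$ and $\delta y$. So $\Delta$ has at most $\nu|Y|/p$ classes of such elements.

Distinct cone points or corner points of $\HH/\Delta$ give non-conjugate rotations, and distinct boundary components give non-conjugate reflections. Therefore each of $r$, $k$ and $\sum s_i$ in the signature of $\Delta$ is at most $\nu|Y|/p$. By \eqref{area}, the genus $g$ of $\HH/\Delta$ satisfies
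\[
2g\ \ge\ |Y|\,\big(\mu(\Gamma)-3\nu/p\big).
\]
As $|Y|\ge p$, this tends to infinity with $p$, uniformly in $Y$.

So for large $p$, the non-singular part of $\HH/\Delta$ contains a compact orientable subsurface $\Sigma$ with one boundary component, whose genus $h$ satisfies $4^h>|\Gamma^*|$. Intersection numbers give a homomorphism $H_1(\Sigma;\Z)\to\Hom(\Delta,\Z)$. Its composite with \eqref{transfer} factors through $H_1(\Sigma;\Z/2)$, which has order $4^h$, and so the composite vanishes on some class that is non-zero modulo $2$. That class is congruent modulo $2$ to a primitive one, which is represented by a non-separating simple closed curve in $\Sigma$. This curve gives an even handle on $Y$.
\end{proof}

Lemma~\ref{asym2} gives condition (i) of Proposition~\ref{criterion}, and Lemma~\ref{ample2}, applied to two different primes, gives condition (ii). This proves Theorem~\ref{main} for NEC groups.

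\subsection{The case $\dim\HH=3$}\label{dim3}

By Selberg's lemma, every subgroup of finite index in $\Gamma$ contains, with finite index, the fundamental group of a closed orientable hyperbolic $3$-manifold. So (E), (F) and (G) are available.

For $\Delta$ of finite index in $\Gamma$, we write $b_1(\Delta)=\dim\Hom(\Delta,\Q)$. We call a non-zero homomorphism $\chi:\Delta\to\Q$ \emph{non-fibred} if its kernel is not finitely generated. This property is unaffected by scaling $\chi$, or by restricting it to a subgroup of finite index. If $\chi$ factors through an epimorphism onto a non-abelian free group, then it is non-fibred, because a non-trivial normal subgroup of infinite index in a free group is never finitely generated.

The tubing argument in the next proof is well known for manifolds; see \cite{MP}.

\begin{lemma}\label{handle3}
Every non-fibred epimorphism $\chi:\Delta\to\Z$ is the homomorphism $\chi_x$ of a handle on $\Gamma/\Delta$, with $x=\Delta$.
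\end{lemma}

\begin{proof}
A partition of unity gives a smooth function $f:\HH\to\R$ with $f(\delta\xi)=f(\xi)-\chi(\delta)$ for all $\delta\in\Delta$ and $\xi\in\HH$. If $t$ is a regular value, then $f^{-1}(t+\Z)$ is a properly embedded surface with a $\Delta$-invariant transverse orientation, and a path from a generic point $\xi$ to $\delta^{-1}\xi$ crosses it $\chi(\delta)$ times, counted with signs. Among all surfaces with these properties, choose one whose image $S$ in the compact space $\HH/\Delta$ has the fewest components.

Suppose that some region complementary to $S$ lies on the positive side of two different components of $S$, or on the negative side of two. The non-singular part of the region is connected, and no component of $S$ lies in the singular set, since reflections reverse the transverse orientations of their mirrors. So we can join the two components by a thin tube in the non-singular part of the region. This preserves the stated properties and reduces the number of components, which is a contradiction.

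Now form the directed graph with a vertex for each region and an edge for each component of $S$. It is connected, and all of its in-degrees and out-degrees are at most $1$. So it is a directed path or a directed cycle. Every value of $\chi$ is the signed length of a closed walk in this graph. As $\chi$ is surjective, the graph is a single loop. Thus $S$ is connected and non-separating.

Let $L$ be a component of the pre-image of $S$, and let $W$ be its stabiliser in $\Delta$. Then (H1) and (H3) hold, and $\chi_x=\chi$. Paths running parallel to $L$ show that $W\le\ker\chi$, so $W$ is finitely generated and has infinite index. If (H2) fails, then by (E) there are subgroups $W_0\le W$ and $\Delta_0\le\Delta$, each of finite index, with $W_0\triangleleft\Delta_0$ and $\Delta_0/W_0\cong\Z$. But then the kernel of $\chi$ on $\Delta_0$ is the finitely generated group $W_0$, a contradiction.
\end{proof}

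\begin{lemma}\label{ample3}
If $b_1(\Delta)\ge b_0:=2+\dim_{\mathbb{F}_2}\Gamma^*$, then $\Gamma/\Delta$ is ample.
\end{lemma}

\begin{proof}
Since $b_1$ does not decrease on passing to a subgroup of finite index, it is enough to find an even handle on $\Gamma/\Delta$. Put $b=b_1(\Delta)$. Take a subgroup $\pi_1M$ of finite index in $\Delta$, and restrict the norm in (F) to the rational subspace $\Hom(\Delta,\R)$ of $\Hom(\pi_1M,\R)$. The unit ball of the restricted norm is a rational polytope of dimension $b$. Let $\mathcal{C}$ be the cone over one of its faces of dimension $b-2$. The restricted norm is not linear near any non-zero point of $\mathcal{C}$, so by (F), every non-zero integral class in $\mathcal{C}$ is non-fibred.

The integral classes in the span of $\mathcal{C}$ form a direct summand $\Lambda$ of $\Hom(\Delta,\Z)$, of rank $b-1>\dim\Gamma^*$. So the map \eqref{transfer} vanishes on some $\lambda\in\Lambda\setminus2\Lambda$. Take $\lambda'\in\Lambda$ in the relative interior of $\mathcal{C}$. For large $j$, the class $\lambda+2j\lambda'$ lies in $\mathcal{C}$, and it is an odd multiple of a primitive class $\chi$. Then $\chi$ is a non-fibred epimorphism onto $\Z$, on which \eqref{transfer} vanishes. Now apply Lemma~\ref{handle3}.
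\end{proof}

By (G), there is a normal subgroup $J$ of finite index in $\Gamma$, with an epimorphism $\phi$ from $J$ onto a free group $G$ of finite rank at least $2$. We fix these for the next two lemmas.

\begin{lemma}\label{asym3}
Some finite transitive $\Gamma$-set has an asymmetric handle.
\end{lemma}

\begin{proof}
Let $\mathcal{V}$ be the direct limit of the spaces $\Hom(\Delta,\Q)$, over all $\Delta$ of finite index in $\Gamma$, with respect to the (injective) restriction maps. The group $\Gamma$ acts on $\mathcal{V}$ by conjugation. By the transfer, the subspace fixed by such a subgroup $\Delta$ is exactly $\Hom(\Delta,\Q)$.

Choose a normal subgroup $G_1$ of index $3$ in $G$, and consider the subspaces
\[
V_0=\phi^*\Hom(G,\Q)\ \subset\ V=\phi^*\Hom(G_1,\Q)
\]
of $\mathcal{V}$. The group $J$ acts on $V$ through $G/G_1$. This action is non-trivial, since $G_1$ has larger rank than $G$.

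We claim that no $\gamma\in\Gamma$ acts as $-1$ on $V$. Suppose that $\gamma$ does, and let $u\in J$. Then $\gamma^{-1}u\gamma$ acts on $V$ in the same way as $u$. On the other hand, since $\gamma$ acts as $-1$ on $V_0$, we have $\phi(\gamma^{-1}u\gamma)\phi(u)\in[G,G]\le G_1$, and so $\gamma^{-1}u\gamma$ acts on $V$ in the same way as $u^{-1}$. Thus $u^2$ acts trivially for every $u\in J$. This is impossible for a non-trivial action of a group of order $3$.

So the subspaces $\{v\in V:\gamma v=-v\}$, for $\gamma\in\Gamma$, are proper. There are only finitely many of them, because a subgroup of finite index in $\Gamma$ fixes $V$ pointwise. Choose a non-zero $\chi\in V$ outside all of them, and let $\Delta$ be its stabiliser in $\Gamma$. After scaling, $\chi$ is a non-fibred epimorphism $\Delta\to\Z$, and Lemma~\ref{handle3} gives a handle on $\Gamma/\Delta$.

The homomorphisms $\chi_y$ of this handle are the classes $\gamma\chi$, for $\gamma\Delta\in\Gamma/\Delta$. If two of them were proportional, then $\gamma\chi=\rho\chi$ for some $\gamma\notin\Delta$ and $\rho\in\Q$. Some power of $\gamma$ fixes $\chi$, so $\rho=\pm1$, and both values have been excluded.
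\end{proof}

\begin{lemma}\label{gcd3}
There are ample $\Gamma$-sets whose cardinalities have greatest common divisor $1$.
\end{lemma}

\begin{proof}
We use the construction of Proposition~\ref{alt} with $q=1$. On $X_0$ we take an asymmetric handle. On $X_1=\Gamma/J$ we take the handle given by Lemma~\ref{handle3} for the composite $\chi$ of $\phi$ with an epimorphism $G\to\Z$.

For $i=0,1$, let $Y_i=X_i\times\Z/l_i$, with the action $\gamma(y,j)=(\gamma y,\,j+\kappa_i(\gamma,y))$. This is a transitive action. The stabiliser of a suitable point of $Y_1$ is $\chi^{-1}(l_1\Z)$, which maps onto a subgroup of index $l_1$ in $G$, and so has $b_1\ge l_1+1$. Identify $\Omega$ with the underlying set of the $\Gamma$-set $C\sqcup Y_0\sqcup Y_1$. By Lemma~\ref{join}(b), each $\gamma\in\Gamma$ acts in the same way on these two $\Gamma$-sets, apart from a number of points bounded independently of $l_0$ and $l_1$.

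For any finite $\Gamma$-set $Y$, Shapiro's lemma gives
\[
\dim Z^1(\Gamma,\Q^Y)=|Y|+\sum_y\big(b_1(\Gamma_y)-1\big),
\]
where $Z^1$ is the space of $1$-cocycles and $y$ runs over representatives of the orbits. Also $Z^1(\Gamma,\Q^Y)$ is the kernel of the linear map induced by a fixed matrix over $\Z\Gamma$, namely the matrix of Fox derivatives of a finite presentation of $\Gamma$. For our two $\Gamma$-sets, these linear maps differ by a map of bounded rank. Hence
\[
\dim H^1(\Gamma,\Q^\Omega)\ \ge\ l_1-e,
\]
where $\Gamma$ acts on $\Omega$ by $\theta$, and $e$ is independent of $l_0$ and $l_1$.

Fix $l_1\ge b_0+e$. As $l_0$ varies, $n=|\Omega|$ runs through an arithmetic progression. So we may choose $l_0$ such that $n$ is not a prime power and $\theta(\Gamma)\supseteq\An$. For $0<j<n$, the set $\Omega_j$ of all $j$-element subsets of $\Omega$ is then a transitive $\Gamma$-set. Summing a function over subsets embeds $\Q^\Omega$ in $\Q^{\Omega_j}$, and the image is a direct summand by Maschke's theorem. By Shapiro's lemma, a point-stabiliser for $\Omega_j$ has $b_1\ge b_0$. So $\Omega_j$ is ample, by Lemma~\ref{ample3}. Finally, since $n$ is not a prime power, the numbers $|\Omega_j|=\binom nj$ for $0<j<n$ have greatest common divisor $1$.
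\end{proof}

Lemmas~\ref{asym3} and~\ref{gcd3} verify the two conditions of Proposition~\ref{criterion}. This completes the proof of Theorem~\ref{main}.

\section{Some special cases}\label{special}

\subsection{Symmetric quotients}

The freedom to prescribe $\varepsilon$ decides exactly when the symmetric groups can play the role of the alternating groups in Corollary~\ref{orbifold}.

\begin{corollary}\label{symmetric}
Let $\Gamma$ be as in Theorem~\ref{main}, with $\Gamma\neq\Gamma^+$, and let $n$ be sufficiently large.
\begin{itemize}
\item[{\rm(a)}] There is a smooth epimorphism $\Gamma\to\Sn$ whose kernel lies in $\Gamma^+$.
\item[{\rm(b)}] There is a smooth epimorphism $\Gamma\to\Sn$ whose kernel contains orientation-reversing elements if and only if $\Gamma$ has a subgroup of index $2$ other than $\Gamma^+$.
\end{itemize}
\end{corollary}

\begin{proof}
The only subgroup of index $2$ in $\Sn$ is $\An$. So the kernel of an epimorphism $\theta:\Gamma\to\Sn$ lies in $\Gamma^+$ if and only if ${\rm par}\circ\theta$ has kernel $\Gamma^+$. By Theorem~\ref{main}, every non-zero element of $\Gamma^*$ occurs as ${\rm par}\circ\theta$ for a smooth epimorphism $\theta$.
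\end{proof}

\subsection{Regular maps and hypermaps}

Suppose $\frac1k+\frac1l+\frac1m<1$, and let $\Gamma$ have signature $(0;+;[-];\{(k,l,m)\})$. The smooth finite quotients of $\Gamma$ are the automorphism groups of the regular hypermaps of type $(k,l,m)$ on closed surfaces. The hypermap is non-orientable precisely when the kernel is not contained in $\Gamma^+$. So Theorem~\ref{main} and Corollary~\ref{symmetric}(a) give the following.

\begin{corollary}\label{maps}
For every hyperbolic triple $(k,l,m)$ and all sufficiently large $n$, there is a non-orientable regular hypermap of type $(k,l,m)$ with automorphism group $\An$, and there is an orientable one with full automorphism group $\Sn$.
\end{corollary}

Regular maps are the case $l=2$. At the end of \cite{BCCC} it is conjectured that for each hyperbolic type there is a non-orientable regular map with automorphism group $\PSL(2,q)$ or $\An$, and perhaps one of each kind. The linear fractional case is in \cite{JMS}, and Corollary~\ref{maps} supplies the alternating case. So the conjecture holds in its strongest form.

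\subsection{Other geometries and higher dimensions}

\begin{remark}
The Euclidean analogue of Theorem~\ref{fenchel} is false. A torsion-free plane crystallographic group with orientation-reversing elements is a Klein bottle group, and the axes of its glide reflections are all parallel. So it cannot be normalised by a rotation of order $3$ or $4$. In particular, the reflection groups of the Euclidean triangles of types $(2,4,4)$, $(3,3,3)$ and $(2,3,6)$ have no normal subgroup of the required kind.
\end{remark}

Our proof gives no explicit bound for $n$ in Theorem~\ref{main}. It also depends on (C) and on the supply of handles, and we do not have these for general lattices in higher dimensions. So we leave open the following.

\begin{question}
Does Theorem~\ref{main} hold for discrete co-compact groups of isometries of hyperbolic space of dimension at least $4$?
\end{question}

\end{document}
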